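\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hK}{\widehat K}

\title{Linear Algebra for Distance Matrices:\\ Every Exponent, and Construction in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indyk and Silwal showed that the matrix $A_{i,j}=\|x_i-x_j\|_p^p$ of $n$ points in $\R^d$ can be multiplied by a vector in time $O(ndp)$ when $p$ is a positive integer. We remove both the integrality assumption and the factor $p$. For every real $p>0$, after near-linear preprocessing, we compute $Az$ with entrywise error at most $\eps A|z|$ in deterministic time $O(nd\log(1/\eps))$, where the hidden constant is absolute. Some error is unavoidable: for every non-integer $p$, exact products take $\Omega(n^2/\log n)$ operations, even on the line and with unlimited preprocessing. For integer $p$ we also speed up exact products, replacing the factor $p$ by $\log^2p$ for even $p\le n$ and by $\sqrt p\log p$ for odd $p$. Finally, we construct a $(1\pm\eps)$-approximate $\ell_2$ distance matrix in the optimal time $O(n^2+nd)$ for all $\eps\ge 2^{-\sqrt{\log n}}$.
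\end{abstract}

\section{Introduction}

A dataset $X=\{x_1,\ldots,x_n\}\subset\R^d$ and a distance function $f$ define the $n\times n$ matrix $A_{i,j}=f(x_i,x_j)$. This matrix is much larger than the data that describe it, and iterative linear algebra touches it only through products $Az$. One would therefore like to compute such products directly from the points. When the matrix itself is wanted, one would like to spend constant time on each entry.

Indyk and Silwal \cite{IS22} made progress on both tasks. Their central result computes $Az$ for $f(x,y)=\|x-y\|_p^p$ in time $O(ndp)$, for integer $p$. They also build an approximate $\ell_2$ distance matrix in time $O(\eps^{-2}n^2\log^2(\eps^{-1}\log n))$. Their work leaves the following question.
\begin{quote}
\textit{Can a matrix-vector query take time linear in the size of the dataset for every exponent $p$, and can the distance matrix be built in time linear in its own size?}
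\end{quote}
We show that both are possible if a small relative error is allowed.

\subsection{Our Results}

Table \ref{tab} compares our bounds with those of \cite{IS22}.

\begin{quote}
\textit{1. We answer $\ell_p^p$ matrix-vector queries for every real $p>0$, in time independent of $p$.}
\end{quote}

\begin{theorem}\label{thm:main}
Let $p>0$ be real, let $0<\eps\le1/3$, and let $A_{i,j}=\|x_i-x_j\|_p^p$. After $O(nd(\log n+\log^2(1/\eps)))$ preprocessing time, a deterministic algorithm takes any $z\in\R^n$ and, in time $O(nd\log(1/\eps))$, returns a vector $w$ with
\[ |w_k-(Az)_k|\le \eps\,(A|z|)_k\qquad\text{for all }k. \]
The hidden constants are absolute. In particular, they depend neither on $p$ nor on the aspect ratio of $X$ or $z$.
\end{theorem}

For $z\ge0$, every coordinate has relative error $\eps$. For general $z$, the guarantee has the same form as the error bound for a floating-point product with the explicit matrix, and it implies $\|w-Az\|_2\le\eps\|A\|_2\|z\|_2$.

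\begin{quote}
\textit{2. We show that fast exact queries exist only for integer $p$, and we make them faster.}
\end{quote}

\begin{theorem}\label{thm:exact}
Let $p\ge2$ be an integer. If $p$ is even, $Az$ can be computed exactly in time $O((n+p)d\log^2p)$. If $p$ is odd, it can be computed exactly in time $O(nd\sqrt p\log p)$, after $O(nd(\log n+\sqrt p\log^2p))$ preprocessing time.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p>0$ be a non-integer and let $d=1$. For almost every dataset, any deterministic algorithm that computes $Az$ exactly needs $\Omega(n^2/\log n)$ operations on some query, whatever preprocessing it does. The bound is $\Omega(n^2)$ if $p$ is irrational. The bound $\Omega(n^2/\log n)$ also holds for the $\ell_2$ distance matrix of almost every dataset in $\R^2$.
\end{theorem}

This lower bound is unconditional. It explains why the exact algorithms of \cite{IS22} cover $\ell_2^2$ but not $\ell_2$.

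\begin{quote}
\textit{3. We construct approximate distance matrices in optimal time.}
\end{quote}

\begin{theorem}\label{thm:matrix}
There is a constant $c>0$ with the following property. Let $d\le n^{O(1)}$, let the coordinates be integers of magnitude $n^{O(1)}$, and let $n^{-c}\le\eps\le1/2$. In expected time
\[ O\left(nd+n^2+\frac{n^2\log^2(1/\eps)}{\log n}\right) \]
we can compute a matrix $B$ such that, with probability at least $1-1/n$, all entries satisfy $B_{i,j}=(1\pm\eps)\|x_i-x_j\|_2$. The same holds for $\ell_1$, with $nd\log n$ in place of $nd$.
\end{theorem}

For $\eps\ge2^{-\sqrt{\log n}}$, the $\ell_2$ bound is $O(n^2+nd)$, the time needed to read the input and write the output. It includes the cost of dimension reduction.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Problem & \cite{IS22} & This paper\\ \hline
$\ell_p^p$ query, real $p>0$, error $\eps$ & $O(ndp)$, integer $p$ only & $O(nd\log(1/\eps))$\\
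Exact query, $p$ even & $O(ndp)$ & $O((n+p)d\log^2p)$\\
Exact query, $p$ odd & $O(ndp)$ & $O(nd\sqrt p\log p)$\\
Exact query, $p\notin\Z$ & $-$ & $\Omega(n^2/\log n)$\\ \hline
Approximate $\ell_2$ matrix & $O(\eps^{-2}n^2\log^2(\eps^{-1}\log n))$ & $O(n^2+nd)$\\
Approximate $\ell_1$ matrix & $O\big(\frac{n^2d}{\log n}\log^2(\eps^{-1}d\log n)\big)$ & $O(n^2+nd\log n)$
\end{tabular}
\caption{Query and construction times. The last two rows assume polynomially bounded integer coordinates and $\eps\ge2^{-\sqrt{\log n}}$.}
\label{tab}
\end{table}

Some questions remain. We do not claim that the factor $\log(1/\eps)$ in Theorem \ref{thm:main} is optimal, and we do not know whether exact queries for odd $p$ can depend polylogarithmically on $p$. At $\eps=n^{-c}$, Theorem \ref{thm:matrix} gives $O(n^2\log n)$ rather than $O(n^2)$. Approximate distances between $0/1$ vectors of dimension below $1/(10\eps)$ determine their inner products. So removing this last logarithm would multiply $n\times n^{\Omega(1)}$ by $n^{\Omega(1)}\times n$ matrices with $0/1$ entries in time $O(n^2)$.

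\paragraph{Notation.}
We write $t_+=\max(t,0)$, and $|z|$ is the entrywise absolute value. Theorems \ref{thm:main}--\ref{thm:lower} count operations on a real RAM with arithmetic, comparisons, $\exp$, $\log$ and floor. Our algorithms use floor only to find the dyadic scale or cell of a number, and they may use roots of unity as constants. We make no claim about floating-point stability. Theorem \ref{thm:matrix} is stated for a word RAM with $\Theta(\log n)$-bit words.

\subsection{Related Works}

\paragraph{Fast Kernel Summation.}
Alman, Chu, Schild and Song \cite{ACSS20} study approximate products with kernels $f(\|x-y\|_2^2)$. For a fixed kernel on the line, the classical tool is the fast multipole method \cite{GR87,YR99}. Section \ref{sec:small} adapts that method, using well-separated pairs \cite{CK95}, the prefix sums of \cite{IS22}, and a sampling argument in the style of \cite{CS89}. Its expansions need degree growing with $p$.

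The main new ingredient of Theorem \ref{thm:main} is Section \ref{sec:large}, which removes this growth. The closest work concerns the kernel $e^{\langle x,y\rangle}$ at arbitrary temperature. Gupta, Huang, Saha, Xu and Ye \cite{GHSXY} keep the terms near each row maximum and approximate those by a polynomial. This takes $\tilde O(n)$ time in one dimension, and Huang and Chen \cite{HC26} reach $\tilde O(n)$ in dimension up to three. We borrow the idea of keeping a window of terms. A window defined by the row maximum costs a factor $\log n$, which we avoid by a recursion modeled on the matrix searching algorithm of \cite{AKMSW87}.

\paragraph{Lower Bounds for Exact Computation.}
Theorem \ref{thm:lower} applies the dimension argument of Shoup and Smolensky \cite{SS96}. We verify its hypothesis by analytic continuation, a method that Shamos and Yuval \cite{SY76} used to count the square roots needed for a sum of Euclidean distances.

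\paragraph{Constructing Distance Matrices.}
We know of no earlier improvement on the bound of \cite{IS22} for constant $\eps$. Dimension reduction followed by Coppersmith's rectangular matrix multiplication \cite{Cop82} takes $n^2\,\mathrm{polylog}\,n$ time, and \cite{KLP25} gives a bound with logarithmic overhead for Hamming distances. Like \cite{IS22}, we use word packing and the randomly shifted quadtree of \cite{IRW17}. Our matrix multiplication routine is Coppersmith's, built on an identity of Sch\"onhage \cite{Sch81}, in the form given by Alman and Vassilevska Williams \cite{AV26}. We include a proof because we need a precise operation count. Lee \cite{Lee26} recently showed that thin products have bilinear rank $O(n^2)$, a bound that does not count additions.

\section{Matrix-Vector Queries for Small Exponents}\label{sec:small}

The function $\|x-y\|_p^p$ is a sum over coordinates, and $|t|^p=t_+^p+(-t)_+^p$. Split $z$ into its positive and negative parts, sort each coordinate during preprocessing, and merge equal values. A query then becomes $4d$ instances of the following problem. We are given reals $x_1<\cdots<x_n$ and $y_1<\cdots<y_m$ and weights $z_j\ge0$, and we must compute, up to a factor $1\pm\eps$, all the sums
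\begin{equation}\label{eq:problem}
F_k=\sum_{j}z_jK(k,j),\qquad K(k,j)=(x_k-y_j)_+^p .
\end{equation}
In the instances that come from a query, the two lists coincide. We assume this in the present section, where we solve the problem in time $O(n(p+\log(1/\eps)))$.

A \emph{cell} of length $h=2^l$ is an interval $[ah,(a+1)h)$, where $a,l\in\Z$. Its parent is the cell of length $2h$ that contains it. A pair $(I,J)$ of cells of the same length $h$ is \emph{canonical} if $I$ is to the right of $J$, the two cells are not adjacent, and their parents are adjacent. Any reals $x>y$ lie in $I\times J$ for exactly one canonical pair, namely at the largest length at which their cells are distinct and non-adjacent. For this pair, $h<x-y<4h$. Let $n_I$ be the number of points in $I$, and call the pair \emph{occupied} if $n_I,n_J>0$.

\begin{lemma}\label{lem:pairs}
A set of $n$ reals has $O(n)$ occupied canonical pairs, and they can be listed, with their index ranges, in time $O(n\log n)$. For every $q\ge1$,
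\[ \sum_{(I,J)}\min(n_I,q)\min(n_J,q)=O(nq). \]
\end{lemma}
\begin{proof}
Order the points greedily: start with the leftmost, and repeatedly take the point farthest from those already taken. Let $\rho(x)$ be the distance from $x$ to its predecessors, with $\rho=\infty$ for the first point. A heap of gaps and binary search compute this order in time $O(n\log n)$.

Every point is at distance less than $h/2$ from a point with $\rho\ge h/2$. Given an occupied pair of length $h$, apply this to a point of $I$ and a point of $J$. We obtain two distinct points at distance less than $5h$. The later of them, $x$, satisfies $h/2\le\rho(x)<5h$ and lies within $h/2$ of $I\cup J$. Each $x$ has this property for only $O(1)$ canonical pairs. This proves the count. To list the pairs, test these candidates by binary search and remove duplicates.

For the last claim, keep each point independently with probability $1/q$. A cell $I$ keeps a point with probability at least $\min(n_I,q)/(2q)$, and disjoint cells are independent. The first claim, applied to the sample, shows that the expected number of pairs that stay occupied is $O(n/q)$. Multiply by $4q^2$.
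\end{proof}

\begin{theorem}\label{thm:small}
For some $q=O(p+\log(1/\eps))$, problem \eqref{eq:problem} can be solved in time $O(nq)$, after $O(n\log n+nq^2)$ preprocessing time.
\end{theorem}
\begin{proof}
Let $P$ be the Taylor polynomial of $u^p$ at $5/2$ with $q$ terms. On the circle $|u-5/2|=2$ we have $|u^p|\le(9/2)^p$. By Cauchy's estimate, $|P(u)-u^p|\le4(9/2)^p(3/4)^q$ on $[1,4]$. Choose $q$ to make this at most $\eps$. On the block of each occupied pair, replace $K(k,j)$ by $h^pP((x_k-x_j)/h)$. This changes each entry by a factor $1\pm\eps$. We multiply by the new matrix exactly.

Let $V_I$ be the $n_I\times q$ matrix with rows $(1,x_k,\ldots,x_k^{q-1})$ for $x_k\in I$. The block of $(I,J)$ equals $V_IC_hV_J^T$, where $C_h$ holds the coefficients of the bivariate polynomial $h^pP((x-y)/h)$. In preprocessing, multiply $V_I$ into $C_h$ if $n_I\le q$, and multiply $V_J^T$ into it if $n_J\le q$. Store the resulting $\min(n_I,q)\times\min(n_J,q)$ matrix. Each stored entry can be computed in time $O(q)$, using Horner's rule for $P$ when both cells are small. By Lemma \ref{lem:pairs} the total is $O(nq^2)$.

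Given $z$, first compute the prefix sums of the vectors $z_j(1,x_j,\ldots,x_j^{q-1})$. If $n_J>q$, then $V_J^Tz_J$ is a difference of two prefix sums. Next apply every stored matrix. If $n_I\le q$, add the result to the output. If $n_I>q$, the result is the coefficient vector of a polynomial to be evaluated at all points of $I$. Record this vector at the first index of $I$, and its negative just after the last index. A final sweep accumulates the records and evaluates the current polynomial at each point. The two sweeps take time $O(nq)$, and so do the stored matrices, by Lemma \ref{lem:pairs}.
\end{proof}

\section{Matrix-Vector Queries for Large Exponents}\label{sec:large}

We now assume that $p\ge16\ln(20/\eps)$ and solve \eqref{eq:problem} in time $O((n+m)\log(1/\eps))$, with no preprocessing. Constant-factor estimates of the sums $F_k$ on half of the rows will locate a band of entries that carries almost all of every sum. On that band, short Taylor expansions suffice. The estimates come from an instance of about half the size.

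Delete the columns of weight zero, and then the zero rows and zero columns of $K$. Thus $z_j>0$, $y_1<x_1$ and $y_m<x_n$. The identity
\begin{equation}\label{eq:cross}
(x-y)(x'-y')-(x-y')(x'-y)=(x'-x)(y'-y)
\end{equation}
implies
\begin{equation}\label{eq:monge}
K(k,j')K(k',j)\le K(k,j)K(k',j')\qquad\text{for }k\le k',\ j\le j'.
\end{equation}
The inequality is strict if $k<k'$, $j<j'$ and the left side is positive. Summing \eqref{eq:monge} with weights $z_jz_{j'}$ over $j\le j_0<j'$ shows the following.
\begin{quote}
$(\star)$ The fraction of $F_k$ that comes from a fixed prefix of the columns is nonincreasing in $k$. The fraction from a fixed suffix is nondecreasing.
\end{quote}

\subsection{Step 1: Halving the Columns}

Given positive numbers $U_k$, let $\nu_j=\max_kK(k,j)/U_k$ and let $\kappa(j)$ be a row attaining the maximum. Define the \emph{normalized matrix}
\[ \hK(k,j)=\frac{K(k,j)}{U_k\nu_j}\in[0,1]. \]
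Also let $M_k=\max_jz_jK(k,j)$.

\begin{lemma}\label{lem:norm}
All of $\nu_j$, $\kappa(j)$ and $M_k$ can be computed in time $O(n+m)$, and $\kappa$ is nondecreasing. If $j\le j_0$ and $\kappa(j_0)\le k$, or if $j\ge j_0$ and $\kappa(j_0)\ge k$, then
\begin{equation}\label{eq:decay}
\hK(k,j)\le\hK(k,j_0)\,\hK(\kappa(j_0),j).
\end{equation}
In particular, row $k$ of $\hK$ is nondecreasing on the prefix where $\kappa(j)\le k$, and nonincreasing on the remaining suffix.
\end{lemma}
\begin{proof}
After taking $p$th roots, each maximization evaluates, at sorted points, the upper envelope of lines that are sorted by their zeros. One scan discards every line whose positive part lies below that of another. The surviving lines are sorted by slope, so the usual stack algorithm finds their envelope in linear time. If $j<j'$ and $\kappa(j)>\kappa(j')$, the two maximality conditions contradict the strict form of \eqref{eq:monge}. Finally, $\hK$ also satisfies \eqref{eq:monge}, and $\hK(\kappa(j_0),j_0)=1$. This gives \eqref{eq:decay}.
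\end{proof}

For a set $S$ of columns, write $F^S_k=\sum_{j\in S}z_jK(k,j)$.

\begin{lemma}\label{lem:half}
In time $O(n+m)$ we can find a set $S$ of at most $m/2$ columns such that $F_k\le3(F_k^S+M_k)$ for all $k$.
\end{lemma}
\begin{proof}
Normalize with $U_k=M_k$ and put $\zeta_j=z_j\nu_j$. Then $\zeta_j\le1$ and $z_jK(k,j)=M_k\zeta_j\hK(k,j)$. The columns with $\zeta_j\le1/m$ contribute at most $M_k$ to $F_k$. Divide the others into $O(1+\log m)$ classes, where class $c\ge0$ has $2^{-c-1}<\zeta_j\le2^{-c}$. Let $S$ consist of the columns in even positions within their class.

Fix a row $k$ and a class $c$. By Lemma \ref{lem:norm}, each superlevel set of $\hK(k,\cdot)$ is an interval. So it contains at most one more odd position of the class than even positions. Integrating over the levels in $[0,1]$ gives $\sum_{\rm odd}\hK(k,j)\le1+\sum_{\rm even}\hK(k,j)$. Hence
\[ \sum_{\rm odd}\zeta_j\hK(k,j)\le2^{-c}+2\sum_{\rm even}\zeta_j\hK(k,j). \]
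Summing over the classes, the odd positions contribute at most $2M_k+2F_k^S$ to $F_k$.
\end{proof}

\subsection{Step 2: Summing over a Band}

\begin{lemma}\label{lem:band}
Let $0<\delta\le1/2$, $R=\ln(1/\delta)$ and $p\ge16R$. Suppose that we are given an interval $C_k$ of columns for each row, and that both endpoints of the nonempty intervals are nondecreasing in $k$. Suppose also that some positive scaling of the rows and columns of $K$ puts all entries $(k,j)$ with $j\in C_k$ in $[\delta,1]$. Then all sums $\sum_{j\in C_k}z_jK(k,j)$ can be computed up to a factor $1\pm\delta$ in time $O((n+m)R)$.
\end{lemma}
\begin{proof}
Ignore the rows with empty intervals, and group the others greedily. Let $a$ be the first remaining row and let $c=\max C_a$. The next group consists of all remaining rows whose interval contains $c$. These rows are consecutive; call the last one $b$. If $c_1<c_2<\cdots$ are the chosen columns, the intervals of group $i$ lie in $(c_{i-1},c_{i+1}]$. So each column is used by at most two groups.

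Take a row $k$ of a group and a column $j\in C_k$. Set $k_0=a$ if $j\le c$, and $k_0=b$ if $j>c$. By monotonicity of the endpoints, $j,c\in C_k\cap C_{k_0}$. By \eqref{eq:cross},
\[ \frac{K(k,j)K(k_0,c)}{K(k,c)K(k_0,j)}=(1-s_kt_j)^p,\qquad s_k=\frac{x_k-x_{k_0}}{x_k-y_c},\quad t_j=\frac{y_c-y_j}{x_{k_0}-y_j}. \]
Scaling rows and columns does not change the left side, so it lies in $[\delta^2,\delta^{-2}]$. Therefore $|\ln(1-s_kt_j)|\le2R/p\le1/8$, which gives $|s_kt_j|\le4R/p$.

On the circle $|u|=8R/p\le1/2$ we have $|(1-u)^p|\le e^{8R}$. By Cauchy's estimate, the Taylor polynomial of $(1-u)^p$ of degree $q=\lceil16R\rceil$ has error at most $e^{8R}2^{-q}\le\delta^3$ at $u=s_kt_j$. This is a relative error of at most $\delta$. So the part of the sum for row $k$ on either side of $c$ is, up to a factor $1\pm\delta$,
\[ \frac{K(k,c)}{K(k_0,c)}\sum_{l=0}^q\binom pl(-s_k)^l\sum_jz_jK(k_0,j)\,t_j^l . \]
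The inner sums run over an interval of columns with one end at $c$. Prefix sums provide them, at cost $O(q)$ for each row and each column of the group.
\end{proof}

\subsection{Step 3: Refining Rough Estimates}

Let $E$ consist of the rows of odd index together with the last row.

\begin{lemma}\label{lem:refine}
Given numbers $U_k$ with $F_k\le U_k\le9F_k$ for $k\in E$, we can compute $F_k$ for all rows, up to a factor $1\pm\eps$, in time $O((n+m)\log(1/\eps))$.
\end{lemma}
\begin{proof}
Let $\delta=\eps/20$, and normalize the submatrix with rows $E$ using $U$. For $k\in E$, call a column $j$ with $\hK(k,j)<\delta$ \emph{left-negligible} for $k$ if $\kappa(j)<k$, and \emph{right-negligible} if $\kappa(j)>k$. One of the two cases holds, since $\hK(\kappa(j),j)=1$. By Lemma \ref{lem:norm}, these columns form a prefix and a suffix, respectively. If $j_0$ is left-negligible for $k$, then \eqref{eq:decay} gives
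\[ \sum_{j\le j_0}z_jK(k,j)\le\delta U_k\sum_jz_j\nu_j\hK(\kappa(j_0),j)=\delta U_k\frac{F_{\kappa(j_0)}}{U_{\kappa(j_0)}}\le9\delta F_k. \]
The same bound holds for the right-negligible suffix.

For $k\in E$, let $\ell_k$ be the first column that is left-negligible for no row $k'\le k$ of $E$. Let $u_k$ be the last column that is right-negligible for no row $k'\ge k$ of $E$. Both sequences are nondecreasing, and each is found by one scan in time $O(n+m)$. For $\ell_k\le j\le u_k$ we have $\hK(k,j)\in[\delta,1]$.

Now let $k$ be any row. Let $k^-\le k\le k^+$ be the nearest rows of $E$, both equal to $k$ if $k\in E$. By $(\star)$, the columns outside $[\ell_{k^-},u_{k^+}]$ contribute at most $18\delta F_k$, and we omit them. Put $C_k=[\ell_{k^+},u_{k^-}]$. The columns that are neither omitted nor in $C_k$ lie in $[\ell_{k^-},\ell_{k^+})\cup(u_{k^-},u_{k^+}]$. These sets have total size at most $2m$ over all $k$, so we add those terms directly.

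It remains to apply Lemma \ref{lem:band} to the intervals $C_k$, whose endpoints are nondecreasing. For $k\notin E$, define $U_k$ by interpolating $U^{1/p}$ linearly between $x_{k^-}$ and $x_{k^+}$, and extend $\hK$ to row $k$ with the same $\nu_j$. For $j\in C_k$, the ratio $(x_k-y_j)/U_k^{1/p}$ is a weighted average of the corresponding ratios for $k^-$ and $k^+$. So $\hK(k,j)$ lies between $\hK(k^-,j)$ and $\hK(k^+,j)$, both of which are in $[\delta,1]$. The lemma applies, and the total relative error is at most $19\delta\le\eps$.
\end{proof}

\begin{algorithm}[ht]
\caption{One-dimensional query for large $p$}\label{alg}
\begin{algorithmic}[1]
\Procedure{Sum}{rows, columns, $\eps$}
\State Delete zero rows and columns; a deleted row has sum $0$.
\State If at most three rows remain, return the sums computed directly.
\State Compute the maxima $M_k$ and the set $S$ of Lemma \ref{lem:half}.
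\State $G\gets$ \Call{Sum}{$E,S,1/3$}
\State $U_k\gets3(\frac32G_k+M_k)$ for $k\in E$
\State Return the output of Lemma \ref{lem:refine} with accuracy $\eps$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:large}
If $\eps\le1/3$ and $p\ge16\ln(20/\eps)$, Algorithm \ref{alg} solves \eqref{eq:problem} in time $O((n+m)\log(1/\eps))$.
\end{theorem}
\begin{proof}
The condition on $p$ also holds for accuracy $1/3$. By induction, $F_k^S\le\frac32G_k\le2F_k^S$. Lemma \ref{lem:half} and the inequalities $F_k^S,M_k\le F_k$ give $F_k\le U_k\le9F_k$, so the output is correct. Each recursive call has at most $3/4$ of the rows and half of the columns of its parent, and it runs at constant accuracy. All the recursive calls together therefore take time $O(n+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p<16\ln(20/\eps)$, use Theorem \ref{thm:small}, where now $q=O(\log(1/\eps))$. Otherwise use Theorem \ref{thm:large}. The errors of the $4d$ instances add up to at most $\eps(A|z|)_k$ in coordinate $k$.
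\end{proof}

\section{Upper and Lower Bounds for Exact Queries}

We use two standard consequences of the fast Fourier transform \cite{GG13}. A polynomial of degree $p$ can be evaluated at $p$ points in time $O(p\log^2p)$. The power sums $\sigma_t=\sum_jz_jx_j^t$, for $0\le t\le p$, of at most $p$ weighted points can be found in the same time, because they are the Taylor coefficients of $\sum_jz_j/(1-x_jT)$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Treat each coordinate separately, and cut the points into blocks of at most $p$ points. For each block, compute the coefficients of
\[ \sum_jz_j(T-x_j)^p=\sum_{t=0}^p\binom pt(-1)^t\sigma_tT^{p-t}. \]
For even $p$, add these polynomials and evaluate the sum on every block. This takes time $O((n+p)\log^2p)$.

For odd $p$, form the blocks in sorted order. The contribution to a block from all other blocks is the sum of the earlier polynomials minus the sum of the later ones. Prefix sums and one multipoint evaluation per block give these contributions in time $O(n\log^2p)$; the step is skipped if $n\le p$. Inside a block, split into halves recursively until at most $m_0=\lceil\sqrt p\log p\rceil$ points remain. At each split, the two halves interact through two such polynomials, at cost $O(p\log^2p)$. There are $O(n/m_0)$ splits in all. At the leaves we use explicit matrices, precomputed by repeated squaring in time $O(nm_0\log p)$. The query time is $O(nm_0+np\log^2p/m_0)=O(n\sqrt p\log p)$.
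\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $a_1,\ldots,a_N$ be the $N=\binom n2$ entries below the diagonal, and write $a^\nu=\prod_ea_e^{\nu_e}$. We claim that, for almost every dataset, the numbers $a^\nu$ with $\nu\in\{0,1\}^N$ are linearly independent over $\mathbb Q$. If $p$ is irrational, we claim this for all $\nu\in\mathbb N^N$.

On the region $x_1<\cdots<x_n$, each entry is a function $a_e=(x_k-x_j)^p$. It continues analytically along every path in $\mathbb C^n$ that avoids the hyperplanes $x_k=x_j$. Continuation around a loop that encircles only the hyperplane of $e$ multiplies $a^\nu$ by $\exp(2\pi ip\nu_e)$. The functions $a^\nu$ in question are thus joint eigenvectors of these $N$ linear operations, with pairwise distinct tuples of eigenvalues. Hence they are linearly independent. Each nontrivial rational combination is a nonzero real-analytic function, so it vanishes only on a null set. There are countably many combinations, and the claim follows.

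For Euclidean distances in the plane, use the complex coordinates $\xi=x(1)+ix(2)$ and $\eta=x(1)-ix(2)$. Then $a_e=((\xi_k-\xi_j)(\eta_k-\eta_j))^{1/2}$. A loop around $\xi_k=\xi_j$ negates only $a_e$, and the same argument applies to $\nu\in\{0,1\}^N$.

Fix a dataset for which the claim holds, and suppose that every query takes at most $s$ operations. On some open ball of queries, the algorithm performs one fixed sequence of operations and all its floors are constant. Indeed, inductively each tested value is analytic on the current ball, so its sign and floor are constant on a smaller ball. Differentiate the computation at a point of the final ball. Every step has at most two operands, so the chain rule writes each entry of the Jacobian $A$ as a multilinear polynomial, with integer coefficients, in at most $2s$ real numbers. The $2^N$ products $a^\nu$ then lie in the rational span of $(N+1)^{2s}$ monomials in those numbers. Therefore $2s\ge N/\log_2(N+1)$. For irrational $p$ the entries are algebraically independent, and comparing transcendence degrees gives $2s\ge N$.
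\end{proof}

\section{Creating $\ell_1$ and $\ell_2$ Distance Matrices in Quadratic Time}

We first multiply matrices with inner dimension $k$ at cost $O(\log k)$ per entry. We then reduce the distance matrix in dimension $k$ to such products on numbers of $O(\log k)$ bits, many of which fit in one word. Finally we reduce the dimension to $k=O(\eps^{-2}\log n)$. Throughout, $n$ is larger than a suitable constant.

\subsection{Step 1: Thin Matrix Products}

\begin{lemma}\label{lem:thin}
For $k\ge2$, an $a\times k$ matrix and a $k\times a'$ matrix can be multiplied in time $O(aa'\log k+(a+a')k^{O(1)})$, over any commutative ring with unit-cost operations.
\end{lemma}
\begin{proof}
We follow the construction in \cite{Cop82,AV26}. Take \emph{outer} variables $x_i,y_i$ for $i\in[3]$ and \emph{inner} variables $u_{ij},v_{ij}$ for $i,j\in[2]$. Extend $u$ and $v$ to $3\times3$ arrays so that $u_{i3}=v_{3j}=0$, every column of $u$ sums to zero, and every row of $v$ sums to zero. Define the bilinear forms
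\[ P_{ij}=(x_i+u_{ij})(y_j+v_{ij}),\qquad P_0=-\Big(\sum_ix_i\Big)\Big(\sum_jy_j\Big),\qquad P_*=P_0+\sum_{i,j\in[3]}P_{ij}. \]
Expanding gives Sch\"onhage's identity $P_*=\sum_{i,j\in[2]}u_{ij}v_{ij}$.

Pad $k$ to $4^m$ and let $L=19m$. For a string $\sigma\in([3]^2\cup\{0,*\})^L$, let $P_\sigma=P_{\sigma_1}\otimes\cdots\otimes P_{\sigma_L}$. This is a bilinear form in two arrays, each indexed by strings of $L$ variables. For each $m$-element set $Q\subset[L]$, the strings whose inner variables occupy exactly the positions in $Q$ index a $3^{L-m}\times4^m$ matrix $X^Q$ in the first array. They index a $4^m\times3^{L-m}$ matrix $Y^Q$ in the second. Set all other entries of the arrays to zero.

Suppose that $\sigma$ has stars on $Q$ and pairs $(i_l,j_l)$ elsewhere. The stars force inner variables on $Q$ in both arrays. A nonzero term therefore has only outer variables elsewhere. So $P_\sigma$ is the entry of $X^QY^Q$ in row $(i_l)$ and column $(j_l)$. There are $H=\binom Lm9^{L-m}$ such entries.

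Let $g=\lfloor\binom Lm^{1/2}\rfloor$ and $N_0=g3^{L-m}=k^{O(1)}$, so that $H\le4N_0^2$. Cut the two factors into strips of $N_0$ rows and $N_0$ columns, padding with zeros. The product of two strips consists of $g^2$ block products, which we assign to distinct sets $Q$. Each of the two arrays then depends on only one strip. If $\sigma$ has no star, $P_\sigma$ is a linear form in the first array times a linear form in the second. We compute all these linear forms once per strip, in time $2^{O(L)}=k^{O(1)}$.

For each pair of strips, compute $P_\sigma$ for all strings that have at most $m$ symbols from $\{0,*\}$ and in which every star precedes every $0$. A string with no star costs one multiplication. Any other costs nine additions: replacing its last star by each of the ten other symbols gives strings of the same kind with fewer stars. The number of strings is
\[ \sum_{t=0}^m(t+1)\binom Lt9^{L-t}\le2(m+1)H, \]
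because $9t/(L-t+1)\le1/2$ for $t\le m$. The list of operations is the same for all pairs of strips and is built once, in time $k^{O(1)}$. Each of the $\lceil a/N_0\rceil\lceil a'/N_0\rceil$ pairs thus costs $O(N_0^2\log k)$.
\end{proof}

\subsection{Step 2: One Scale per Block}

\begin{lemma}\label{lem:scales}
There is a constant $c_1>0$ such that the following holds whenever $\eps\le1$ and $\max(\log n,1/\eps)\le k\le n^{c_1}$. Given $n$ points of $\Z^k$ with $O(\log n)$-bit coordinates, we can compute all squared distances up to a factor $1\pm\eps$ in expected time $O(n^2+n^2\log^2k/\log n)$.
\end{lemma}
\begin{proof}
Translate the points into $[0,2^\Lambda)^k$ with $\Lambda=O(\log n)$. Add one uniformly random integer vector from this cube to all of them. Interleave the bits of the coordinates of each point, most significant first, and build the binary trie of the resulting strings. Equal points share a leaf and have distance zero. Each branching node defines a block, consisting of the points below its left child against those below its right child. Each pair of distinct points lies in exactly one block, and each point takes part in $O(k\log n)$ blocks. Within a block, the highest bit position $l$ at which the two points of a pair differ is the same for all pairs.

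\emph{Accuracy.} Let $\beta=\lceil\log_2(12k^2/\eps)\rceil=O(\log k)$. In a given block, put $s=\max(0,l+1-\beta)$ and $\tilde x=\lfloor(x\bmod2^{l+1})/2^s\rfloor$, coordinatewise. We compute $\|\tilde x-\tilde y\|_2^2$ exactly for all pairs in the block. The two points agree above bit $l$, so
\[ \|2^s(\tilde x-\tilde y)-(x-y)\|_2\le2^s\sqrt k, \]
and the left side is zero if $s=0$. If $s=0$ or $\|\tilde x-\tilde y\|_2\ge5\sqrt k/\eps$, then $4^s\|\tilde x-\tilde y\|_2^2=(1\pm\eps)\|x-y\|_2^2$, and we output this value. Otherwise we call the pair \emph{bad} and compute its squared distance directly, in time $O(k)$.

A bad pair has $\|x-y\|_2\le6\cdot2^{l+1-\beta}\sqrt k/\eps$, and hence $2^l\ge k\|x-y\|_1$. Let $l_0$ be the least integer with $2^{l_0}\ge k\|x-y\|_1$; it does not depend on the shift. If the pair is bad, then $l_0\le l\le\Lambda$ and the grid of side $2^{l_0}$ separates it. This has probability at most $\|x-y\|_1/2^{l_0}\le1/k$. So bad pairs cost $O(n^2)$ in expectation.

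\emph{Runtime.} In a block of size $a\times a'$ we need all inner products $\langle\tilde x,\tilde y\rangle$. They are nonnegative integers with at most $b=2\beta+\lceil\log_2k\rceil=O(\log k)$ bits. Let $g=\lfloor(\log_2n)/b\rfloor$, which is at least $1$ if $c_1$ is small. Pack each $g$ vectors on the right into one vector $\sum_{i<g}2^{ib}\tilde y_i$. Its inner product with $\tilde x$ is less than $n$ and contains the $g$ desired values in disjoint bit fields. Apply Lemma \ref{lem:thin} in the ring of machine words, and unpack. The time is
\[ O\big(aa'(1+(\log k)/g)+(a+a')k^{O(1)}\big). \]
Over all blocks, $\sum aa'\le n^2$ and $\sum(a+a')=O(nk\log n)$. If $c_1$ is small, the second terms and the construction of the trie cost $O(n^2)$ in total.
\end{proof}

\subsection{Step 3: Reducing the Dimension}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
First consider $\ell_2$. Apply CountSketch \cite{CCF02}: add each coordinate, with a random sign, to one of $d'=\Theta(\sqrt n)$ random buckets. This takes constant time per nonzero coordinate. The squared norm of the image of a vector $v$ has mean $\|v\|_2^2$ and variance at most $2\|v\|_2^4/d'$. So a fixed squared distance is preserved up to $1\pm\eps/10$, except with probability $O(\eps^{-2}n^{-1/2})$.

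Next multiply by a random $\pm1$ matrix with $k=\Theta(\eps^{-2}\log n)$ rows, where $k$ is a power of two. By \cite{Ach03}, this multiplies a fixed squared distance by $(1\pm\eps/10)k$, except with probability $1/n$. For small $c$, the step takes time $O(nd'k)=O(n^2)$, and the two failure probabilities sum to at most $n^{-1/3}$. Apply Lemma \ref{lem:scales} with accuracy $\eps/10$, and divide by $k$ in fixed-point arithmetic. Since $\log^2k/\log n=O(1+\log^2(1/\eps)/\log n)$, the time is as claimed.

Repeat all of this $21$ times and take entrywise medians. An entry is then wrong with probability at most $2^{21}n^{-11/3}\le n^{-3}$. Finally, take approximate square roots, in constant time each, using a table indexed by the leading $O(\log(1/\eps))$ bits.

For $\ell_1$, translate the coordinates into $[0,2^\Lambda)$ with $\Lambda=O(\log n)$. Replace a coordinate $t$ by the indicator vector of $[0,t)$, written in the orthonormal Haar basis of $\R^{2^\Lambda}$. This turns $|t-t'|$ into a squared Euclidean distance. Besides the constant basis vector, only dyadic intervals that contain $t$ give nonzero coefficients. So there are at most $\Lambda+1$ of them, and each is an integer, computable in constant time, multiplied by $2^{-l/2}$ for some $l\le\Lambda$. For odd $l$, replace the coefficient by two copies of the same integer multiplied by $2^{-(l+1)/2}$. After scaling by $2^\Lambda$, we have integer vectors with $O(nd\log n)$ nonzero coordinates in total, whose squared distances are $4^\Lambda\|x_i-x_j\|_1$. Renumber the coordinates in use by radix sort, run the algorithm above without the square roots, and divide by $4^\Lambda$.
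\end{proof}

\end{document}
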